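# A short proof of generic stabilizability by time-delayed feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sieber proved that a controllable periodic orbit of an autonomous system can be stabilized by extended time-delayed feedback with a pulsed gain, provided the memory parameter $\varepsilon$ is small. We give an elementary, self-contained proof. An explicit gain reduces the problem to one scalar inequality, so no spectrum assignment theorem and no perturbation of roots are needed. The proof works for all $\varepsilon\in(0,1]$ at once, and therefore also covers Pyragas's original single-delay feedback.

## 1. The result

Let $f:\mathbb R^n\times\mathbb R\to\mathbb R^n$ be smooth, and let $x_*$ be a nonconstant $T$-periodic solution of $\dot x=f(x,0)$. Put
$$A(t)=\partial_xf(x_*(t),0),\qquad b(t)=\partial_uf(x_*(t),0),\qquad b_0=b(0).$$
Let $\dot\Phi=A\Phi$ with $\Phi(0)=I$, and let $P=\Phi(T)$ be the monodromy matrix. We assume controllability:
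$$\det[b_0,Pb_0,\dots,P^{n-1}b_0]\neq0. \tag{1}$$

For $K\in\mathbb R^n$, $0<\varepsilon\le1$ and $0<\delta<T$, consider $\dot x=f(x,u)$ with
$$u(t)=\Delta_\delta(t)K^\top[y(t)-x(t)],\qquad y(t)=(1-\varepsilon)y(t-T)+\varepsilon x(t-T).$$
Here $\Delta_\delta$ is $T$-periodic, equal to $1/\delta$ on $[0,\delta]$ and to $0$ on $(\delta,T)$. This is the extended feedback of Socolar, Sukow and Gauthier [2], with a pulsed gain. For $\varepsilon=1$ it feeds back Pyragas's signal $x(t-T)-x(t)$ [1].

With $G(t)=\Delta_\delta(t)b(t)K^\top$, the linearization along $x=y=x_*$ is
$$\dot x=Ax-G(x-y),\qquad y(t+T)=(1-\varepsilon)y(t)+\varepsilon x(t). \tag{2}$$
Its time-$T$ map $M$ acts on the continuous histories $(x,y):[-T,0]\to\mathbb C^{2n}$ that satisfy the second equation at $t=-T$. The *Floquet multipliers* are the eigenvalues of $M$. We say that $x_*$ is **stabilized** if $1$ is an algebraically simple multiplier and every other multiplier satisfies $|\lambda|<1$.

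### Previous work

**Theorem A** (Sieber [3, Theorem 1.1]). *Under (1) there is a $K\in\mathbb R^n$ such that $x_*$ is stabilized for all sufficiently small $\varepsilon,\delta>0$.*

The only proof I know is Sieber's. After passing to a characteristic function and its short-pulse limit, it has three parts.

1. The gain comes from Brunovsky's spectrum assignment theorem [4] for $P\exp(-b_0K^\top)$, which is quoted.
2. A perturbation argument controls the roots away from $1-\varepsilon$.
3. The other roots are rescaled. The roots of a limiting transcendental equation are computed, and a second perturbation argument follows them to positive $\varepsilon$ and $\delta$.

Periodic gains also appear in Leonov's work [5] and in act-and-wait control [6, 7]. The latter switches the control off for whole periods, and so uses a different feedback law.

### What is new

Since $P$ is invertible, (1) says that the vectors $e_j=P^{-j}b_0$, $0\le j<n$, form a basis. For real $k$ we can therefore define $K\in\mathbb R^n$ by
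$$K^\top e_0=k,\qquad K^\top e_j=0\quad(0<j<n). \tag{3}$$
Let $p(z)=\det(I-zP)$. This polynomial is real, and $p(1)=0$ because $P\dot x_*(0)=\dot x_*(0)\ne0$. Let $m\ge1$ be a bound for $|p'|$ and $|p''|$ on $|z|\le1$.

**Theorem B.** *Assume (1), fix $k\ge15m^2$, and define $K$ by (3). There is a $\delta_0>0$ such that $x_*$ is stabilized for all $\delta\in(0,\delta_0)$ and all $\varepsilon\in(0,1]$.*

Theorem B contains Theorem A. To my knowledge, the removal of the smallness condition on $\varepsilon$ is new. The main contribution, however, is the proof: Lemmas 3 and 4 below, a few lines each, replace all three parts listed above. Only linear algebra, variation of constants and Taylor's formula are used.

Lemmas 1 and 2 are the standard preliminary reductions, which we prove in full. The characteristic determinant goes back to Bleich and Socolar [8], and the link between its zeros and Jordan chains is familiar from characteristic matrices [9]. Short pulses are Brunovsky's device [4]. The importance of rank one and of the trivial multiplier was pointed out by Sieber [3]. The direction of the gain (3) is the classical deadbeat choice.

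## 2. Proof of Theorem B

For $|z|\le1$ and $0<\varepsilon\le1$, put
$$d=1-(1-\varepsilon)z,\qquad \mu=\mu(z)=\frac{1-z}{d}.$$
Then $\varepsilon\le|d|\le2$. Since $1-\mu=\varepsilon z/d$, we have $|1-\mu|\le1$, and so
$$|\mu|\le2,\qquad |\mu|^2\le2\operatorname{Re}\mu. \tag{4}$$
Since $1-z=d\mu=\varepsilon\mu+(1-\varepsilon)(1-z)\mu$, we also have
$$|1-z|\le2|\mu|,\qquad |1-z-\varepsilon\mu|\le2|\mu|^2. \tag{5}$$

Let $P_\delta(\mu)$ be the monodromy matrix of the ODE $\dot x=(A-\mu G)x$. It depends smoothly on $\mu$. Define
$$N(z)=I-zP_\delta(\mu(z)),\qquad D(z)=\det\bigl(I-zPe^{-\mu(z)b_0K^\top}\bigr).$$

### Two standard reductions

These hold for every $K$.

**Lemma 1.** *Fix $K,\varepsilon,\delta$. If there is a $c>0$ with $|\det N(z)|\ge c|\mu(z)|$ for all $|z|\le1$, then $x_*$ is stabilized.*

*Proof.* Let $\lambda=1/z$ be a multiplier with $|\lambda|\ge1$. An eigenvector gives a solution of (2) with $(x,y)(t+T)=\lambda(x,y)(t)$. The second equation of (2) gives $y=(1-\mu)x$, so the first becomes $\dot x=(A-\mu G)x$. Thus the eigenvector is determined by $x(0)$, which is a nonzero element of $\ker N(z)$. The hypothesis forces $\mu=0$, that is, $\lambda=1$.

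Conversely, $(v,v)$ with $v=\dot x_*$ is an eigenvector for $\lambda=1$. To prove simplicity, let $z=1-h$ with $h\downarrow0$, so that $\mu=h/\varepsilon+O(h^2)$. The hypothesis rules out $\det N(z)=O(h^2)$.

A second independent eigenvector would give $\dim\ker N(1)\ge2$. In a suitable basis two columns of $N(z)$ would be $O(h)$, giving $\det N(z)=O(h^2)$.

A Jordan chain would give a solution with $(x,y)(t+T)=(x,y)(t)+(v,v)(t)$. By (2), $x-y=v/\varepsilon$ and $\dot x=Ax-Gv/\varepsilon$. Then $\xi=v+hx$ satisfies, on $[0,T]$,
$$\dot\xi=(A-\mu G)\xi+O(h^2),\qquad \xi(T)=(1+h)\xi(0)+O(h^2).$$
Hence $N(z)\xi(0)=\xi(0)-(1-h)\xi(T)+O(h^2)=O(h^2)$. Since $\xi(0)\to v(0)\ne0$, this again gives $\det N(z)=O(h^2)$. ∎

**Lemma 2.** *For each $K$ there is a $C>0$ such that $|\det N(z)-D(z)|\le C\delta|\mu|$ for all $|z|\le1$, $\varepsilon\in(0,1]$ and $\delta\in(0,T)$.*

*Proof.* The matrix $B=\Phi^{-1}bK^\top\Phi$ is Lipschitz on $[0,T]$, and $B(0)=b_0K^\top$. Substituting $x=\Phi w$ and $t=\delta s$ gives $P_\delta(\mu)=PW(1)$, where
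$$W'(s)=-\mu B(\delta s)W(s),\qquad W(0)=I.$$
Since $|\mu|\le2$, the matrix $W$ is uniformly bounded on $[0,1]$. By variation of constants,
$$W(1)-e^{-\mu B(0)}=-\mu\int_0^1e^{-\mu(1-s)B(0)}\bigl[B(\delta s)-B(0)\bigr]W(s)\,ds=O(\delta|\mu|).$$
The claim follows because the determinant is Lipschitz on bounded sets. ∎

### The explicit gain

Now let $k$ and $K$ be as in Theorem B.

**Lemma 3.** *$D(z)=e^{-k\mu}E$, where $E=e^{k\mu}-1+p(z)$.*

*Proof.* In the basis $e_0,\dots,e_{n-1}$ we have $b_0K^\top=\operatorname{diag}(k,0,\dots,0)$. Therefore
$$e^{-\mu b_0K^\top}=S:=\operatorname{diag}(s,1,\dots,1),\qquad s=e^{-k\mu}.$$
Only the first column of $I-zPS$ involves $s$, so its determinant is affine in $s$. At $s=1$ it equals $p(z)$. At $s=0$ it equals $1$, because $PS$ is then the nilpotent shift $e_{n-1}\mapsto\dots\mapsto e_0\mapsto0$. So the determinant is $1-s+s\,p(z)$. ∎

**Lemma 4.** *For all $|z|\le1$ and $\varepsilon\in(0,1]$ we have $|\mu|\le(1+e^{2k})|E|$.*

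The idea is that $|1-p(z)|$ exceeds $1$ by at most a fixed multiple of $\operatorname{Re}\mu$, whereas $|e^{k\mu}|$ exceeds $1$ by at least $k\operatorname{Re}\mu$.

*Proof.* Write $p=p(z)$. Taylor's formula at $z=1$ and (5) give
$$|p|\le2m|\mu|,\qquad |p+\varepsilon p'(1)\mu|\le\tfrac m2|1-z|^2+m|1-z-\varepsilon\mu|\le4m|\mu|^2.$$
Since $p'(1)$ is real, (4) now gives $|\operatorname{Re}p|\le9m\operatorname{Re}\mu$ and $|p|^2\le8m^2\operatorname{Re}\mu$. Hence
$$|1-p|\le\tfrac12\bigl(1+|1-p|^2\bigr)=1-\operatorname{Re}p+\tfrac12|p|^2\le1+13m^2\operatorname{Re}\mu.$$
As $|e^{k\mu}|\ge1+k\operatorname{Re}\mu$ and $k\ge15m^2$, it follows that
$$|E|\ge|e^{k\mu}|-|1-p|\ge2\operatorname{Re}\mu\ge|\mu|^2.$$
Finally, the exponential series gives $|e^{k\mu}-1-k\mu|\le e^{2k}|\mu|^2$ for $|\mu|\le2$. Therefore
$$|\mu|\le(k-2m)|\mu|\le|k\mu+p|\le|E|+e^{2k}|\mu|^2\le(1+e^{2k})|E|.\qquad ∎$$

**Proof of Theorem B.** Put $c_0=e^{-2k}/(1+e^{2k})$. Lemmas 3 and 4 give $|D(z)|\ge c_0|\mu|$. By Lemma 2,
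$$|\det N(z)|\ge(c_0-C\delta)|\mu|\qquad(|z|\le1,\ 0<\varepsilon\le1).$$
So Lemma 1 applies whenever $\delta<\delta_0:=\min\{T,c_0/C\}$. ∎

## 3. Complements

The proof of Theorems A and B is complete, and does not use this section.

### Other gains

Sieber's argument shows that, for small $\varepsilon$, any gain works that stabilizes the classical pulsed feedback [3, Lemma 3.3]. This also follows without tracking roots.

**Proposition.** *Let $K\in\mathbb R^n$ be such that $Q=Pe^{-b_0K^\top}$ has spectral radius less than $1$. Then $x_*$ is stabilized for all sufficiently small $\varepsilon,\delta>0$.*

*Proof.* Put $k=K^\top b_0$ and $q(z)=\det(I-zQ)$. Let $\theta(\mu)=(1-e^{-k\mu})/(1-e^{-k})$, with $\theta(\mu)=\mu$ if $k=0$. From $(b_0K^\top)^2=k\,b_0K^\top$ we get $Pe^{-\mu b_0K^\top}=P+\theta(\mu)(Q-P)$. Since $Q-P$ has rank at most one, the determinant is affine in $\theta$:
$$D(z)=\theta(\mu)q(z)+(1-\theta(\mu))p(z).$$

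The polynomial $q$ has no zero in $|z|\le1$. The entire function $\theta(\mu)/\mu$ can vanish only at nonzero imaginary points, and these lie outside the disc $|1-\mu|\le1$. By compactness, the first term has modulus at least $c_1|\mu|$ for some $c_1>0$.

Since $\theta(1)=1$ and $p(1)=0$, the second term has modulus at most
$$C_1|1-\mu|\,|1-z|=C_1\varepsilon|z|\,|\mu|.$$
Neither constant depends on $\varepsilon$ or $\delta$. Lemma 2 gives $|\det N|\ge(c_1-C_1\varepsilon-C\delta)|\mu|$, and Lemma 1 applies. ∎

### The rest of the spectrum

Nothing is lost by considering only eigenvalues of $M$. Write $(x_j,y_j)=M^j(x_0,y_0)$. Then
$$\bigl(M-(1-\varepsilon)I\bigr)M(x_0,y_0)=\bigl(x_2-(1-\varepsilon)x_1,\ \varepsilon x_1\bigr),$$
and this operator is compact by the Arzelà–Ascoli theorem. By Riesz–Schauder theory, the spectrum of $M$ outside $\{0,1-\varepsilon\}$ consists of isolated eigenvalues. So when $x_*$ is stabilized, all the spectrum other than $1$ lies in a disc $|\lambda|\le r<1$.

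### Scope

Like Theorem A, Theorem B concerns the Floquet multipliers of the linearization. The constants $15m^2$ and $\delta_0$ were chosen to keep the proof short and are not meant as practical design values.

## References

1. K. Pyragas, Continuous control of chaos by self-controlling feedback, *Phys. Lett. A* 170 (1992), 421–428.
2. J. E. S. Socolar, D. W. Sukow, D. J. Gauthier, Stabilizing unstable periodic orbits in fast dynamical systems, *Phys. Rev. E* 50 (1994), 3245.
3. J. Sieber, Generic stabilizability for time-delayed feedback control, *Proc. R. Soc. A* 472 (2016), 20150593. Numbering follows arXiv:1508.05671.
4. P. Brunovsky, Controllability and linear closed-loop controls in linear periodic systems, *J. Differential Equations* 6 (1969), 296–313.
5. G. A. Leonov, Pyragas stabilizability via delayed feedback with periodic control gain, *Systems Control Lett.* 69 (2014), 34–37.
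6. V. Pyragas, K. Pyragas, Act-and-wait time-delayed feedback control of autonomous systems, *Phys. Lett. A* 382 (2018), 574–580.
7. A. Cetinkaya, T. Hayakawa, M. A. F. bin Mohd Taib, Stabilizing unstable periodic orbits with delayed feedback control in act-and-wait fashion, *Systems Control Lett.* 113 (2018), 71–77.
8. M. E. Bleich, J. E. S. Socolar, Stability of periodic orbits controlled by time-delay feedback, *Phys. Lett. A* 210 (1996), 87–94.
9. M. A. Kaashoek, S. M. Verduyn Lunel, Characteristic matrices and spectral properties of evolutionary systems, *Trans. Amer. Math. Soc.* 334 (1992), 479–517.
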